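# Completeness of the Boundary Perimeter Bethe Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a first fundamental theorem of invariant theory for the twisted Yangians of $\mathfrak{sl}_n$ and $\mathfrak{sp}_n$. For every symmetric pair of these algebras and all values of the inhomogeneities, each invariant of the double-row monodromy is a linear combination of rapidity derivatives of partition functions of Baxter lattices with boundary. In particular, invariants exist exactly at the inhomogeneities of such lattices. We also obtain a finite free resolution of the module of coinvariants. For the reflection algebra of $\mathfrak{sl}_n$ we show that, away from explicit hyperplanes, the number of invariants does not depend on the K-matrix.

## 1 Introduction

The perimeter Bethe ansatz of Baxter [1] computes the six-vertex partition function on an arbitrary arrangement of lines from a single Bethe wave function. In the rational limit these partition functions are the components of Yangian invariants [2]. Frassek [3] added a reflecting boundary and showed that every resulting lattice gives an invariant of Sklyanin's double-row monodromy [4] for $\mathfrak{gl}_2$ with a diagonal K-matrix. The question behind that work was which lattice model corresponds to the invariants of a twisted Yangian. Higher rank and non-diagonal boundaries were left open.

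A full answer needs the converse statement that the lattices account for *all* invariants. The difficulty lies at resonant inhomogeneities. There the spin chain is not semisimple, several lattices share the same data, and their partition functions may coincide or vanish.

The closest earlier results concern chains without boundary. For quantum affine $\mathfrak{sl}_2$, Grigorev and Mukhin [5] proved that an invariant exists exactly when there is an arc configuration, and they bounded the number of invariants from both sides. In the classical limit, the fundamental theorems for arc spaces of $GL_n$, $SL_n$ and $Sp_n$ are due to Linshaw and Song [6]. Free resolutions related to the untwisted version of ours were constructed by Bowman, Norton and Simental [7] using Cherednik algebras. We know of no converse for a twisted Yangian, even in the setting of [3].

Here we prove the converse for all twisted Yangians of $\mathfrak{sl}_n$ and $\mathfrak{sp}_n$, that is, for the symmetric pairs AI, AII, AIII, CI and CII. No condition is imposed on the inhomogeneities. We treat them as variables, so that the coinvariants form a module over a polynomial ring. An invariant that does not come from lattices would force an additional associated prime of this module. We exclude such primes by bounding the homology of a twisted current algebra, which reduces to counting inversions of periodic permutations.

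Section 2 introduces the lattices, and Section 3 states the results. Section 4 treats the classical limit, from which we deduce completeness in Section 5. In Section 6 we compare different boundaries. The two lemmas used in Section 4 are proved in the appendices.

## 2 Baxter lattices in higher rank

Let $V=\mathbb C^n$ with $n\ge2$, and let $P$ be the permutation of $V\otimes V$. For an invertible matrix $G$ with $G^T=\pm G$ put
$$X'=GX^TG^{-1},\qquad \gamma=\sum_{a,b}G_{ab}\,e_a\otimes e_b .$$
Let $Q$ be obtained from $P$ by applying $X\mapsto X'$ in one factor. Then
$$PQ=QP,\qquad Q_{01}\gamma_{12}=P_{02}\gamma_{12},\qquad Q_{02}\gamma_{12}=P_{01}\gamma_{12}.\tag{2.1}$$

We consider three families, each with an involution $\sigma$ of a Lie algebra $\mathfrak g$.

| Family | $\mathfrak g$ | $R(u)$ | $K(u)$ | $\sigma(X)$ |
|---|---|---|---|---|
| A (AIII) | $\mathfrak{sl}_n$ | $1+P/u$ | $E+q/u$ | $EXE$ |
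| O (AI, AII) | $\mathfrak{sl}_n$ | $1+P/u$ | $G$ | $-X'$ |
| C (CI, CII) | $\mathfrak{sp}_n$ | $1+P/u-Q/(u+\kappa)$ | $E+q/u$ | $EXE$ |

Here $E^2=1$, and $E$ need not be diagonal. In family A the parameter $q$ is arbitrary. In family C we have $G^T=-G$, $\mathfrak g=\{X:X'=-X\}$ and $\kappa=n/2+1$. Moreover, either $E'=-E$ and $q$ is arbitrary, or $E'=E$ and $q=\frac14\operatorname{tr}E$.

The R-matrices satisfy the Yang–Baxter equation and $R(u)R(-u)=1-u^{-2}$. In families A and C the K-matrices satisfy the reflection equation [4, 8, 9]
$$R(u-v)K_1(u)R(u+v)K_2(v)=K_2(v)R(u+v)K_1(u)R(u-v).$$

For inhomogeneities $z=(z_1,\dots,z_L)$, the monodromies on $V^{\otimes L}$ are
$$T(u)=R_{01}(u-z_1)\cdots R_{0L}(u-z_L),\qquad U(u)=T(u)K(u)\hat T(u).$$
In families A and C we set $\hat T(u)=R_{0L}(u+z_L)\cdots R_{01}(u+z_1)$. In family O we let $\hat T(u)$ be the transpose of $T(-u)$ in the auxiliary space $0$, which gives Olshanskii's twisted Yangians [10].

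Define the series $\varphi(u)=1+O(u^{-1})$ by
$$\prod_{k=0}^{n-1}\varphi(u-k)=1+u^{-1}\quad\text{(A, O)},\qquad \varphi(u)\varphi(u-\kappa)=1-u^{-2}\quad\text{(C)}.$$
Put $\Lambda(u)=\prod_i\varphi(u-z_i)\varphi(\pm(u+z_i))$, with the minus sign in family O only. As in [3], a vector $\Psi\in V^{\otimes L}$ is an *invariant* if
$$U(u)\Psi=\Lambda(u)K(u)\Psi.\tag{2.2}$$
We write $\operatorname{Inv}(z)$ for the space of invariants. We will see in Section 5 that no other scalar $\Lambda$ can occur in (2.2).

### 2.1 Elementary invariants

*Vertex (A, O).* Take $z=(\theta,\theta+1,\dots,\theta+n-1)$. On $\Lambda^nV$ the fusion identity [10] gives $T(u)=1+(u-\theta)^{-1}$. The same identity applies to $\hat T$, so the antisymmetric tensor is an invariant. For $n=2$ it is the line of [3].

*Line (C).* By (2.1) we have $R_{02}(x)\gamma=R_{01}(-x-\kappa)\gamma$. For $z=(\theta,\theta+\kappa)$ it follows that
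$$T(u)\gamma=\big(1-(u-\theta)^{-2}\big)\gamma,\qquad \hat T(u)\gamma=\big(1-(u+\theta+\kappa)^{-2}\big)\gamma .$$
Hence $\gamma$ is an invariant.

*Boundary line (O).* For $z=(\theta,-\theta)$, equation (2.1) gives
$$\begin{aligned}U(u)G_0^{-1}\gamma&=R_{01}(u-\theta)R_{02}(u+\theta)\Big(1-\frac{Q_{02}}{u-\theta}\Big)\Big(1-\frac{Q_{01}}{u+\theta}\Big)\gamma\\&=\big(1-(u-\theta)^{-2}\big)\big(1-(u+\theta)^{-2}\big)\gamma .\end{aligned}$$
The series $\psi(u)=\varphi(u)\varphi(-u)/(1-u^{-2})$ satisfies $\prod_{k=0}^{n-1}\psi(u-k)=1$, so $\psi=1$. The eigenvalue above is therefore $\Lambda(u)$, and $\gamma$ is an invariant.

### 2.2 Crossings, reflections and lattices

A tensor product of invariants is again an invariant, as one sees by applying (2.2) first to the factor next to $K$.

Let $s_i$ exchange $z_i$ and $z_{i+1}$, and let $s_L$ change the sign of $z_L$. Put $\check R(x)=xR(x)P$ in families A and O, and $\check R(x)=x(x+\kappa)R(x)P$ in family C. The Yang–Baxter and reflection equations give
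$$\begin{aligned}U(u;s_iz)\,\check R_i&=\check R_i\,U(u;z),&\qquad \check R_i&=\check R_{i,i+1}(z_{i+1}-z_i),\\ U(u;s_Lz)\,\check K&=\check K\,U(u;z),& \check K&=q-z_LE_L\quad\text{(A, C)}.\end{aligned}\tag{2.3}$$
Thus crossing two legs, or reflecting the last one, maps invariants to invariants.

A *Baxter lattice* $\Gamma$ is a partition of the $L$ sites into blocks of the following kinds. Each block carries its own rapidity $\theta$, and its sites are read in increasing order.

- **A.** A block has $n$ sites and is split as $I^+\sqcup I^-$, with the first site in $I^+$. The inhomogeneities are $\theta,\theta+1,\dots$ on $I^+$ and $1-n-\theta,\,2-n-\theta,\dots$ on $I^-$.
- **O.** A block is a vertex $(\theta,\dots,\theta+n-1)$ or a boundary line $(\theta,-\theta)$.
- **C.** A block is a line $(\theta,\theta+\kappa)$ or a reflected line $(\theta,-\theta-\kappa)$.

From now on $\theta$ denotes the collection of all rapidities. The inhomogeneities $z_\Gamma(\theta)$ fill an affine subspace $Z_\Gamma\subset\mathbb C^L$.

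To build the partition function, start with the elementary invariant of each block and reflect the required legs. In family A this is done $|I^-|$ times. Each time, the last leg is reflected and then moved to the left past the legs still waiting to be reflected. Finally take the tensor product and shuffle all legs into position. We fix one such sequence of moves, in which two legs of one block cross only when their rapidities have opposite signs.

The result is a polynomial vector
$$\Psi_\Gamma(\theta)\in\operatorname{Inv}(z_\Gamma(\theta)),$$
whose components are the partition functions of the lattice. Every $\check R$ and $\check K$ used has a non-constant argument and is invertible for generic $\theta$. Hence $\Psi_\Gamma\not\equiv0$. For family A with $n=2$ and $E=\operatorname{diag}(1,-1)$ these are the lattices of [3], up to normalisation and the change of basis used there.

## 3 Invariants of twisted Yangians

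Let $S=\mathbb C[z_1,\dots,z_L]$, and let $\mathcal H=(V^*)^{\otimes L}\otimes S$ be the module of polynomial covectors. Expand the auxiliary-space entries of $U-\Lambda K$ in powers of $1/u$. Let $J\subset\mathcal H$ be spanned by all $\xi\circ O$, where $\xi\in\mathcal H$ and $O$ is one of the coefficients.

The module of *coinvariants* $\mathcal N=\mathcal H/J$ contains the invariants at all inhomogeneities. If $\mathfrak m_z$ is the maximal ideal of $z$, then
$$\operatorname{Inv}(z)=(\mathcal N/\mathfrak m_z\mathcal N)^*.\tag{3.1}$$
Pairing with the lattices gives an $S$-linear map
$$\beta:\mathcal H\to\bigoplus_\Gamma\mathbb C[Z_\Gamma],\qquad \beta_\Gamma(\xi)=\big\langle\xi(z_\Gamma(\theta)),\Psi_\Gamma(\theta)\big\rangle ,$$
and $J\subset\ker\beta$.

**Theorem 1.** *In all three families $\ker\beta=J$. Consequently, for every $z\in\mathbb C^L$:*

1. *$\operatorname{Inv}(z)\neq0$ if and only if $z\in Z_\Gamma$ for some Baxter lattice $\Gamma$.*
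2. *A vector $\Psi$ lies in $\operatorname{Inv}(z)$ if and only if there are differential operators $D_\Gamma$ in the rapidities, with constant coefficients, such that*
$$\langle\xi(z),\Psi\rangle=\sum_{\Gamma:\ z=z_\Gamma(\theta_\Gamma)}\big(D_\Gamma\,\beta_\Gamma(\xi)\big)(\theta_\Gamma)\qquad\text{for all }\xi\in\mathcal H.\tag{3.2}$$

*In particular every invariant has the form $\Psi=\sum_\Gamma (D_\Gamma\Psi_\Gamma)(\theta_\Gamma)$.*

For example, in the setting of [3] an invariant exists exactly when the sites can be paired so that each pair $i<j$ satisfies $z_j=z_i+1$ or $z_i+z_j=-1$. The proof uses only that $\Psi_\Gamma$ is a non-zero polynomial family of invariants on $Z_\Gamma$. One may therefore replace it by the Bethe vector of [3].

The restriction to vector representations loses nothing. Each fundamental module of the Yangian $Y(\mathfrak g)$ embeds into a chain of vector representations by fusion [11]. Each finite-dimensional irreducible module embeds into a suitably ordered product of fundamental ones, by dualising [12]. So Theorem 1 describes the invariants in any tensor product of finite-dimensional irreducible modules. By taking duals, it also describes all intertwiners of the twisted Yangian between such products.

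To state the relations, introduce the twisted current algebra
$$\mathfrak a=\{X(u)\in\mathfrak g[u]:\sigma X(u)=X(-u)\}=\mathfrak k\oplus\mathfrak n .$$
Here $\mathfrak k=\mathfrak g^\sigma$, and $\mathfrak n$ consists of the currents vanishing at $u=0$.

**Theorem 2.** *The module $\mathcal N$ has a finite free resolution over $S$ whose $d$-th term has rank*
$$b_d=\dim\operatorname{Hom}_{\mathfrak k}\big(H_d(\mathfrak n),V^{\otimes L}\big).$$
*In family A with $L=nN$ the resolution has length $L-N$, so $\mathcal N$ is Cohen–Macaulay. In that family $\operatorname{Inv}(z)$ is one-dimensional whenever $z$ lies on exactly one $Z_\Gamma$.*

In the setting of [3] the ranks are $b_0=\binom{2N}{N}$ and $b_d=2\binom{2N}{N+d}$ for $1\le d\le N$.

In family A the variety $Z=\bigcup_\Gamma Z_\Gamma$ depends only on $n$ and $L$. Put $p_k=\sum_iz_i^{2k}$.

**Theorem 3.** *In family A let $L=nN$ and $z\in Z$. Assume that $E=\pm1$, or that $z_i\ne\pm q$ for all $i$. Then $\dim\operatorname{Inv}(z)$ does not depend on $E$ or $q$. It equals the dimension of the socle of the finite-dimensional local algebra*
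$$\mathcal O_{Z,z}\big/\big(p_1-p_1(z),\dots,p_N-p_N(z)\big).$$

Some hypothesis is needed here. Take $n=L=2$, $E=\operatorname{diag}(1,-1)$ and $z=(-1,0)$, where the two lattices meet. For $q\neq0$ the invariants are the multiples of the singlet. For $q=0$ the reflected lattice vanishes at this point, and its derivative is a second invariant.

## 4 The classical limit

Let $X(u)\in\mathfrak a$ act on $\mathcal H$ by $\xi\mapsto-\xi\circ\sum_iX(z_i)_i$, and put $\mathcal N_0=\mathcal H/\mathfrak a\mathcal H$.

Give $u$ and the $z_i$ degree one. Up to terms of degree at most $-2$, the operator $UK^{-1}-1$ is a sum of one-site terms with simple poles at $u=\pm z_i$. Take $X\in\mathfrak g$ with $\sigma X=(-1)^rX$. The coefficient of $u^{-r-1}$ in $\operatorname{tr}_0(X_0UK^{-1})$ is then
$$O_{X,r}=c\sum_iz_i^rX_i+(\text{lower degree in }z),\tag{4.1}$$
with $c=2$ in families A and O, and $c=4$ in family C. Since $X$ is traceless, $O_{X,r}$ is a linear combination of the coefficients of $U-\Lambda K$.

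Let $z^0_\Gamma(\theta)$ be the linear part of $z_\Gamma(\theta)$, with image $Z^0_\Gamma$. Let $\Psi^0_\Gamma\neq0$ be the part of $\Psi_\Gamma$ of highest degree. By (4.1), $\Psi_\Gamma^0(\theta)$ is annihilated by $\mathfrak a$ acting at $z^0_\Gamma(\theta)$. Pairing with these vectors defines
$$\beta^0:\mathcal N_0\to\bigoplus_\Gamma\mathbb C[Z_\Gamma^0].$$

**Proposition.** *The map $\beta^0$ is injective, and $\mathcal N_0$ has a minimal graded free resolution with ranks $b_d$.*

The proof occupies the rest of this section.

### 4.1 A finite complex

We use the theorem of Garland and Lepowsky [13]. It applies because $\mathfrak n$ is the nilradical of a standard parabolic subalgebra of an affine Kac–Moody algebra [14, Ch. 8]. It applies equally with $(\mathfrak a,\mathfrak k,\mathfrak n)$ replaced by $(\mathfrak g[t],\mathfrak g,t\mathfrak g[t])$.

Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak k$. Consider the pairs $(\alpha,l)$, where $l\ge1$ and $\alpha$ is a non-zero $\mathfrak t$-weight of the degree $l$ part of $\mathfrak n$. For generic real $x\in\mathfrak t$ put
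$$\Phi_x=\{(\alpha,l):\alpha(x)>l\},\qquad \mu_x=\sum_{(\alpha,l)\in\Phi_x}\alpha .$$
For dominant $x$ these are the inversion sets of the minimal coset representatives in the affine Weyl group. The theorem gives:

> **(GL)** The $\mathfrak k$-module $H_*(\mathfrak n)$ is multiplicity free. Each irreducible summand of $H_d(\mathfrak n)$ has an extreme weight $\mu_x$ with $|\Phi_x|=d$.

The relative Chevalley–Eilenberg complex $(\Lambda^\bullet\mathfrak n\otimes\mathcal H)_{\mathfrak k}$ consists of graded free $S$-modules, and its zeroth homology is $\mathcal N_0$. At $z=0$ the algebra $\mathfrak n$ acts trivially on the fibre of $\mathcal H$. So the homology of the fibre complex has dimensions $b_d$, and their sum is finite by (GL).

Splitting off contractible summands leaves a finite minimal graded complex $F$ of ranks $b_d$. For every $z$,
$$H_d(F/\mathfrak m_zF)=H_d(\mathfrak a,\mathfrak k;\mathcal H/\mathfrak m_z\mathcal H).$$

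### 4.2 Clusters

Fix $z$. Let $m_0$ sites have $z_i=0$. Group the other sites into $r$ *clusters*, where cluster $s$ consists of the $m_s=m_s^++m_s^-$ sites with $z_i=\pm a_s$.

Since $X(-a)=\sigma X(a)$, the fibre of $\mathcal H$ is a product of evaluation modules
$$M_0(0)\otimes M_1(a_1)\otimes\dots\otimes M_r(a_r).$$
Here $M_s=(V^*)^{\otimes m_s}$, except in family O with $s\geq1$, where $M_s=(V^*)^{\otimes m_s^+}\otimes V^{\otimes m_s^-}$.

**Lemma 1.** *The homology of the fibre is*
$$H_*(\mathfrak a,\mathfrak k;M_0)\otimes\bigotimes_{s=1}^rH_*(\mathfrak g[t],\mathfrak g;M_s).$$

Without a twist this is the level zero case of a theorem of Teleman [15]. See [16] for related twisted results. We give a proof in Appendix B.

Call a cluster *elementary* in the following cases:

- in family A, if $m_s=n$;
- in family O, if $(m_s^+,m_s^-)$ is $(n,0)$, $(0,n)$ or $(1,1)$;
- in family C, if $m_s=2$.

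These are exactly the linear parts of the blocks in Section 2.2.

**Lemma 2.**

1. *If $m_0>0$, then $H_d(\mathfrak a,\mathfrak k;M_0)=0$ for $d\ge m_0$.*
2. *$H_d(\mathfrak g[t],\mathfrak g;M_s)=0$ for $d\ge m_s$. The same holds for $d=m_s-1$ unless the cluster is elementary.*
3. *In family A with $L=nN$ we have $b_d=0$ for $d>L-N$. Only the $\mathfrak k$-modules $\operatorname{Sym}^LV_\pm$, where $V_\pm$ are the eigenspaces of $E$, can contribute to $b_{L-N}$.*

This is proved in Appendix A. Together, the two lemmas show that the fibre of $F$ at $z$ has no homology above degree $L-r$. It has none in degree $L-r$ either, unless $m_0=0$ and all clusters are elementary.

### 4.3 Proof of the Proposition

For a prime $\mathfrak p\subset S$, let $\tau(\mathfrak p)$ be the highest degree in which $F$ has homology over the residue field of $\mathfrak p$. The localisation $F_{\mathfrak p}$ is homotopy equivalent to a minimal complex of length $\tau(\mathfrak p)$.

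Take a general point $z$ of the variety of $\mathfrak p$, and let $r$ be its number of clusters. The variety lies in the $r$-dimensional linear space defined by the equalities $z_i=\pm z_j$ and $z_i=0$ that hold at $z$. Hence
$$\tau(\mathfrak p)\le L-r\le\operatorname{ht}\mathfrak p.\tag{4.2}$$
Equality throughout is possible only if $\mathfrak p$ is the ideal of some $Z_\Gamma^0$.

We now use the acyclicity lemma [17]. Over a regular local ring of dimension $e$, a finite free complex of length at most $e$ is exact in positive degrees if its homology in those degrees has finite length. Suppose $F$ had homology in positive degree, and localise at a minimal prime of the support of that homology. Then (4.2) contradicts the acyclicity lemma. So $F$ resolves $\mathcal N_0$.

For $\mathfrak p$ in the support of $\mathcal N_0$, the Auslander–Buchsbaum formula gives
$$\operatorname{depth}(\mathcal N_0)_{\mathfrak p}=\operatorname{ht}\mathfrak p-\tau(\mathfrak p).$$
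Therefore every associated prime of $\mathcal N_0$ is the ideal of some $Z_\Gamma^0$.

It remains to check that $\beta^0$ is injective at these primes. Complete at a general point of $Z_\Gamma^0$. By the Chinese remainder theorem, $\mathfrak a$ has dense image in $\prod_s\mathfrak g[[u-a_s]]$. So the completed coinvariants are the tensor product of those of the clusters.

For an elementary cluster the $\mathfrak g$-coinvariants of $M_s$ are one-dimensional. By Nakayama's lemma, the coinvariants of the cluster are generated by one product of weight vectors $v_1\otimes\dots\otimes v_m$. Its weights are $\pm(\epsilon_1,\dots,\epsilon_n)$ or $\pm(\epsilon_1,-\epsilon_1)$.

Let $y_i=\pm z_i-a_s$ be the local coordinates. Acting with $h\,(u-a_s)$, for $h$ in the Cartan subalgebra of $\mathfrak g$, shows that $\sum_i\operatorname{wt}(v_i)(h)\,y_i$ annihilates the generator. These linear forms span all differences $y_i-y_j$.

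Thus, at the prime of $Z^0_\Gamma$, the module $\mathcal N_0$ is a vector space of dimension at most one over the function field of $Z_\Gamma^0$. The map $\beta_\Gamma^0$ is non-zero on it, hence injective. So $\ker\beta^0$ has no associated prime and must vanish. ∎

## 5 Completeness

*Proof of Theorem 1.* Let $J_0\subset J$ be spanned by the covectors $\xi\circ O_{X,r}$. By (4.1), every homogeneous element of $\mathfrak a\mathcal H$ is the top-degree part of an element of $J_0$.

Suppose $\beta(\xi)=0$, and let $\xi^0$ be the top-degree part of $\xi$. Taking the highest degree in $\theta$ gives $\beta^0(\xi^0)=0$. By the Proposition, $\xi^0\in\mathfrak a\mathcal H$. We may therefore subtract an element of $J_0$ and lower the degree of $\xi$. Induction gives
$$J_0=J=\ker\beta,\qquad \operatorname{gr}\mathcal N=\mathcal N_0.\tag{5.1}$$
A solution of (2.2) with any scalar $\Lambda$ is annihilated by all $O_{X,r}$. By (5.1) it lies in $\operatorname{Inv}(z)$, as claimed in Section 2.

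Now $\mathcal N$ is a submodule of $\mathcal P=\bigoplus_\Gamma\mathbb C[Z_\Gamma]$, with non-zero projection to each summand. Its support is therefore $\bigcup_\Gamma Z_\Gamma$. Part 1 follows from (3.1) and Nakayama's lemma.

By the Artin–Rees lemma, $\mathcal N\cap\mathfrak m_z^k\mathcal P\subset\mathfrak m_z\mathcal N$ for large $k$. So every linear functional on $\mathcal N/\mathfrak m_z\mathcal N$ is induced by a functional on $\mathcal P/\mathfrak m_z^k\mathcal P$. Such a functional is a sum of derivatives evaluated at the points $\theta_\Gamma$, which gives (3.2). Conversely, the right side of (3.2) vanishes on $J$, so (3.2) implies that $\Psi$ is an invariant. ∎

*Proof of Theorem 2.* A graded free resolution of $\operatorname{gr}\mathcal N$ lifts to a filtered free resolution of $\mathcal N$ with the same ranks. The first statement thus follows from (5.1) and the Proposition.

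In family A the length is at most $L-N$ by Lemma 2. This is the codimension of the support, so the length equals $L-N$, and both $\mathcal N$ and $\mathcal N_0$ are Cohen–Macaulay. If $z$ lies on only one $Z_\Gamma$, then near $z$ the module $\mathcal N$ is maximal Cohen–Macaulay of rank one on a smooth variety. It is therefore free of rank one there. ∎

## 6 Independence of the boundary

We now prove Theorem 3. Let $\mathcal A=\mathbb C[p_1,\dots,p_N]$. The module $\mathcal N_0$ is Cohen–Macaulay of dimension $N$ and finite over $\mathcal A$, hence free over $\mathcal A$. By (5.1) so is $\mathcal N$. Put
$$\mathcal N^\vee=\operatorname{Hom}_{\mathcal A}(\mathcal N,\mathcal A),\qquad\text{so that}\qquad \operatorname{gr}\mathcal N^\vee=\operatorname{Hom}_{\mathcal A}(\mathcal N_0,\mathcal A).$$

After fixing the values of the $p_k$, the modules $\mathcal N$ and $\mathcal N^\vee$ become dual vector spaces. By (3.1), $\operatorname{Inv}(z)$ is therefore the socle at $z$ of $\mathcal N^\vee/(p_k-p_k(z))\mathcal N^\vee$. The annihilator of $\mathcal N^\vee$ equals that of $\mathcal N$, which is the ideal of $Z$ by Theorem 1. So it suffices to show that $\mathcal N^\vee$ is generated by one element near $z$.

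### 6.1 Generators

Let $W$ be the group of signed permutations. It acts on $\mathcal H$ by
$$\hat s_i\xi=\frac{\xi(s_iz)\check R_i-\xi(z)}{z_{i+1}-z_i},\qquad \hat s_L\xi=\frac{q\,\xi(z)-\xi(s_Lz)\check K}{z_L}.$$
These formulas are the action on a module induced from $W$ to the graded Hecke algebra of type B [18], so the relations of $W$ hold. Their top-degree parts are $\xi(s_iz)P_{i,i+1}$ and $\xi(s_Lz)E_L$.

By (2.3) the action preserves $J$. It is $\mathcal A$-linear, so it passes to $\mathcal N^\vee$. On $\mathcal N^\vee$ the $\hat s_i$ with $i<L$ commute with symmetric polynomials. The operator $\hat s_L$ commutes with $z_1,\dots,z_{L-1}$ and satisfies
$$\hat s_Lz_L+z_L\hat s_L=2q.\tag{6.1}$$

The minimal generators of $\operatorname{gr}\mathcal N^\vee$ are dual to the socle of $\mathcal N_0/(p_1,\dots,p_N)\mathcal N_0$. Up to a character of $W$, this socle is
$$\operatorname{Tor}^S_{L-N}(\mathcal N_0,\mathbb C)=H_{L-N}\big(\mathfrak a,\mathfrak k;(V^*)^{\otimes L}\big).$$
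By Lemma 2 and (GL), it is the sum of at most two lines, belonging to $\operatorname{Sym}^LV_\pm$. If only one is present, as happens for $E=\pm1$, then $\mathcal N^\vee$ is cyclic and we are done.

Otherwise $W$ acts on the two lines by characters $\chi_\pm$, which agree on permutations and have opposite values on $s_L$. Averaging over $W$, we lift the generators to elements $y_\pm\in\mathcal N^\vee$ with these characters. We label them so that $\hat s_Ly_\pm=\pm y_\pm$.

### 6.2 Reduction to one generator

The general fibre of $\bigcup Z^0_\Gamma\to\operatorname{Spec}\mathcal A$ is a single $W$-orbit, and $\mathcal N_0$ has rank one at each of its points. The corresponding representation of $W$ is induced from a character of the stabiliser. It therefore contains each character of $W$ at most once.

Hence the $\chi_\pm$-component of $\operatorname{gr}\mathcal N^\vee$ is a graded free $\mathcal A$-module of rank one. It contains a minimal generator of $\operatorname{gr}\mathcal N^\vee$, which must generate it. So the $\chi_\pm$-component of $\mathcal N^\vee$ is $\mathcal Ay_\pm$.

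By (6.1), the vector $\prod_i(z_i\mp q)\,y_\pm$ has character $\chi_\mp$. Thus there are $c,c'\in\mathcal A$ with
$$\prod_i(z_i-q)\,y_+=c\,y_-,\qquad \prod_i(z_i+q)\,y_-=c'y_+ .$$
It follows that $cc'-\prod_i(z_i^2-q^2)$ annihilates $y_+$. If $z_i\neq\pm q$ for all $i$, then either $y_+$ vanishes near $z$, or $c(z)\ne0$ and $y_-$ is locally a multiple of $y_+$. In both cases $\mathcal N^\vee$ is generated by one element near $z$. ∎

## 7 Conclusions

Baxter lattices with boundary generate all invariants of the twisted Yangians of $\mathfrak{sl}_n$ and $\mathfrak{sp}_n$, once derivatives in the rapidities are admitted. In particular the boundary perimeter Bethe ansatz of [3] is complete in this sense.

Three cases are not covered. For $\mathfrak{so}_n$ the bound in part 2 of Lemma 2 fails, so a further idea is needed. We have not treated trigonometric R-matrices. Nor have we treated one-dimensional submodules whose K-matrix differs from the one in the monodromy, for which lines ending on the boundary should be required. We also do not know whether derivatives can always be replaced by limits of rescaled partition functions.

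## Appendix A: Counting inversions

We prove Lemma 2. By (GL), non-zero homology in degree $d$ with coefficients in $M$ gives an $x$ such that $|\Phi_x|=d$ and $\mu_x$ is a weight of $M^*$. We write $\|\cdot\|$ for the sum of the absolute values of the coordinates.

### A.1 Periodic permutations

Let $f$ be a bijection of $\mathbb Z$ with $f(i+n)=f(i)+n$. Put $\lambda_i=f(i)-i$ and $\lambda=(\lambda_1,\dots,\lambda_n)$. Let $\ell$ be the number of inversions, that is, of pairs $i<j$ with $f(i)>f(j)$, counted modulo translation by $n$.

The first bound is a periodic version of an inequality of Diaconis and Graham [19]:
$$\ell\le\|\lambda\|-\sum_{\lambda_i>0}\lfloor\lambda_i/n\rfloor-\sum_{\lambda_j<0}\lceil|\lambda_j|/n\rceil .\tag{A.1}$$
To see this, consider an inversion $(i,j)$. If $j\le f(i)$, then $j\in(i,f(i)]$ and $j\not\equiv i$. For given $i$ this leaves at most $\lambda_i-\lfloor\lambda_i/n\rfloor$ choices. Otherwise $f(i)\in(f(j),j)$ and $f(i)\not\equiv f(j)$. For given $j$ this leaves at most $|\lambda_j|-\lceil|\lambda_j|/n\rceil$ choices. Passing to $f^{-1}$ gives (A.1) with the two signs exchanged.

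Next suppose that all $\lambda_i\ge0$ and $\lambda\ne0$. Then $\|\lambda\|=nN$ for an integer $N$, and
$$\ell\le nN-N+1-\#\{i:\lambda_i>0\}.\tag{A.2}$$
Here we view $f$ as a juggling pattern [20]. The number of $j\le i$ with $f(j)>i$ does not depend on $i$, and averaging shows that it equals $N$. The number of inversions with left end $i$ is $\lambda_i-r_i$, where
$$r_i=\#\{j\le i:\ i<f(j)\le f(i)\}.$$
We have $r_i\geq1$ whenever $\lambda_i>0$. For the index $i\le0$ with $f(i)=\max_{j\le0}f(j)$ we have $r_i=N$. Summing over one period gives (A.2).

### A.2 Family A and untwisted $\mathfrak{sl}_n$

Choose a basis with $Ee_a=(-1)^{\eta_a}e_a$. Consider the points $(a,r)$ with $1\le a\le n$ and $r\in\eta_a+2\mathbb Z$. In the untwisted case let $r$ run over $\mathbb Z$ instead.

Order these points in two ways: by $r$, with ties broken by $x_a$, and by $r+x_a$. Identify both ordered sets with $\mathbb Z$. The passage from the first order to the second is a periodic permutation $f$. Its inversions are the pairs $(a,r),(b,r+l)$ with $x_a-x_b>l>0$. Thus $\ell=|\Phi_x|$.

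The $a$-th coordinate of $\mu_x$ is the number of inversions with left end $(a,r)$ minus the number with right end $(a,r)$. For any periodic permutation this difference equals the displacement of the point, up to a constant common to all points. That constant can be changed by any integer by shifting the second identification. So every integer vector $\lambda$ representing the $\mathfrak{sl}_n$-weight $\mu_x$ is, up to order, the displacement vector of an $f$ with $\ell=d$.

In family A the weights of $V^{\otimes m}$ have $\lambda\ge0$ and $\|\lambda\|=m$. Hence (A.2) gives $d\le m-m/n$, with equality only for $\lambda=m\epsilon_a$. This proves part 3, and part 1 for family A.

For part 2 with $\mathfrak g=\mathfrak{sl}_n$ we have $\|\lambda\|\le m$ and $\sum_i\lambda_i=m^+-m^-$. There are three cases.

- If $\lambda=0$, then $d=0$ and $m$ is even, so $d<m-1$.
- If the non-zero entries have one sign, apply (A.2) to $f$ or $f^{-1}$. This gives $d\le m-1$, with equality only if $\|\lambda\|=m=n$. The cluster is then $(n,0)$ or $(0,n)$.
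- If both signs occur, (A.1) gives $d\le m-1$. By the two forms of (A.1), equality forces $\|\lambda\|=m$ and exactly two non-zero entries, $\lambda_i=a$ and $\lambda_j=-b$, with $0<a,b<n$. Since $f$ permutes the residues modulo $n$, we get $a=b\equiv j-i$. Points with equal $r$ form no inversions, so we may take $f$ increasing on $\{1,\dots,n\}$. This forces $i=n$ and $j=1$. Hence $a=1$, and the cluster is $(1,1)$.

### A.3 Family O and untwisted $\mathfrak{sp}_n$

Now the $\mathfrak t$-weights of $V$ are $\pm\epsilon_i$, together with $0$ if $n$ is odd. So the weights of $V^{\otimes m}$ satisfy $\|\mu\|\le m$.

The roots $\pm\epsilon_i\pm\epsilon_j$ occur at all levels $l\geq1$, as do the roots $\pm\epsilon_i$ for odd $n$. The roots $\pm2\epsilon_i$ occur at odd levels in type AI, at even levels in type AII, and at all levels for untwisted $\mathfrak{sp}_n$.

We may assume that all $x_i>0$. Let $A,A',B,C$ count the elements of $\Phi_x$ with roots $\epsilon_i+\epsilon_j$, $\epsilon_i-\epsilon_j$, $\epsilon_i$, $2\epsilon_i$ respectively. Then $A\ge A'$, and the coordinates of $\mu_x$ add up to $2A+B+2C$. Therefore
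$$\|\mu_x\|-|\Phi_x|\ge A-A'+C .$$

Suppose $\Phi_x\ne\emptyset$. Then $C\ge1$, except possibly in type AII with all $x_i<1$. In that case $A'=0$ and $A=|\Phi_x|\ge1$. So $d\le m-1$ in all cases, which proves part 1 for family O.

For untwisted $\mathfrak{sp}_n$, equality with $\Phi_x\neq\emptyset$ requires $C=1$ and $A=A'$. Then all $x_i<1$, so $A'=A=0$. Thus $d=1$ and $m=2$. The case $d=0$, $m=1$ is impossible, because $V$ has no zero weight. This proves part 2 for family C.

### A.4 Family C at the origin

Apply the construction of A.2 to a symplectic basis $e_{\pm i}$ of eigenvectors of $E$, with $x_{-i}=-x_i$. Add two more labels $a$ with $x_a=0$. Give them $\eta_a=0,1$ if $E'=E$, and $\eta_a=\frac12,\frac32$ if $E'=-E$.

Each element of $\Phi_x$ with a short root gives two inversions. Each element with a long root $\pm2\epsilon_i$ gives three: one between the labels $i$ and $-i$, and one between each of these and an added label. There are no other inversions.

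The displacements can be taken to be $(\mu_x,-\mu_x,0,0)$. For $\mu_x\neq0$, inequality (A.1) with period $n+2$ gives
$$2d\le\ell\le2\|\mu_x\|-1 ,$$
so $d\le m_0-1$. For $\mu_x=0$ it gives $d=0$. This completes the proof of Lemma 2. ∎

## Appendix B: Separating the points

We prove Lemma 1 by removing one point at a time. The argument adapts Demazure's proof of Bott's theorem [21].

Fix $a\ne0$ and put $t=u-a$. Let $M$ be a tensor product of finite-dimensional $\mathfrak g$-modules, evaluated at points other than $\pm a$. It suffices to show, for an irreducible $\mathfrak g$-module $Y$, that
$$H_*(\mathfrak a,\mathfrak k;Y(a)\otimes M)\cong H_*(\mathfrak g[t],\mathfrak g;Y)\otimes H_*(\mathfrak a,\mathfrak k;M).\tag{B.1}$$

Choose a $\sigma$-stable triangular decomposition $\mathfrak g=\mathfrak g_-\oplus\mathfrak h\oplus\mathfrak g_+$, and put $\mathfrak b=\mathfrak h\oplus\mathfrak g_+$. Let $\mathfrak i\subset\mathfrak g[t]$ be the preimage of $\mathfrak b$ under $t\mapsto0$. Let $e_i,f_i$ be the Chevalley generators of $\mathfrak g[t,t^{-1}]$, including $i=0$. The subalgebra $\mathfrak p_i=\mathfrak i+\mathbb Cf_i$ has the Levi quotient $\mathfrak l_i=\mathfrak h+\mathbb Ce_i+\mathbb Cf_i$.

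Consider the rational functions $X(u)$ with values in $\mathfrak g$ that satisfy $\sigma X(u)=X(-u)$ and have finite poles only at $\pm a$. They act on $M$, and their Laurent expansions at $a$ are dense in $\mathfrak g((t))$. Let $\tilde{\mathfrak i}$ and $\tilde{\mathfrak p}_i$ be the preimages of the completions of $\mathfrak i$ and $\mathfrak p_i$.

Each $e_i$ and $f_i$ can be approximated to any order by such a function with values in $\mathfrak g_+$ or in $\mathfrak g_-$. These lifts act locally nilpotently on all the chain complexes below.

Let $\mathcal C$ be the category of finite-dimensional $t$-graded $\mathfrak i$-modules on which $\mathfrak h$ acts diagonally with integral weights. Call a bounded complex $Y$ over $\mathcal C$ *null* if $H_*(\tilde{\mathfrak i};Y\otimes M)=0$.

**Step 1.** *A module $Y=Y_1\otimes\mathbb C_\nu$ is null if $Y_1$ is a finite-dimensional $\mathfrak l_i$-module and $\nu(\alpha_i^\vee)=-1$.*

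Let $\mathfrak u$ be the kernel of $\tilde{\mathfrak p}_i\to\mathfrak l_i$. The generators $e_i,f_i$ act locally nilpotently on $X=H_*(\mathfrak u;Y_1\otimes M)$. So $X$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules.

The eigenvalues of $\alpha_i^\vee$ on $H_*(\mathbb Ce_i;X\otimes\mathbb C_\nu)$ are then of the form $\pm(m+1)$ with $m\ge0$. None is zero, so $H_*(\mathfrak h+\mathbb Ce_i;X\otimes\mathbb C_\nu)=0$. The Hochschild–Serre spectral sequence proves the claim. The same argument gives $H_*(\mathfrak i,\mathfrak h;Y)=0$.

**Step 2.** *A bounded complex $Y$ with $H_*(\mathfrak i,\mathfrak h;Y)=0$ is null.*

Let $\mathcal T\subset D^b(\mathcal C)$ be the thick subcategory generated by the modules of Step 1. All its objects are null.

For a weight $\mu$ with $m=\mu(\alpha_i^\vee)\ge0$, consider the $e_i$-string with weights
$$\mu,\ \mu-\alpha_i,\ \dots,\ \mu-(m+1)\alpha_i=s_i\cdot\mu .$$
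This module has the form in Step 1. So does the subquotient obtained by removing its two ends. Hence $\mathbb C_{s_i\cdot\mu}\cong\mathbb C_\mu[1]$ in $D^b(\mathcal C)/\mathcal T$, up to a shift of the grading.

Under the shifted action of the affine Weyl group at level zero, every integral weight can be moved either to $0$ or to a weight $\mu$ with $\mu(\alpha_i^\vee)=-1$ for some $i$. In the second case $\mathbb C_\mu\in\mathcal T$. So the quotient category is generated by the trivial modules $\mathbb C\langle j\rangle$, where $j$ is the degree.

The group $\operatorname{Ext}^d(Y,\mathbb C\langle j\rangle)$ is dual to the degree $j$ part of $H_d(\mathfrak i,\mathfrak h;Y)$. This is seen by truncating a graded projective resolution at high principal degree. These groups vanish on $\mathcal T$, so they are unchanged on passing to the quotient.

For $\mathfrak g[t]$-modules, Kostant's theorem gives $H_*(\mathfrak i,\mathfrak h;Y)=H_*(\mathfrak g[t],\mathfrak g;Y)$. By (GL) this equals $\mathbb C$, in degree zero, when $Y$ is trivial. Therefore every object of the quotient is a direct sum of shifts of the $\mathbb C\langle j\rangle$, with multiplicities given by $H_*(\mathfrak i,\mathfrak h;Y)$. If this homology vanishes, then $Y\in\mathcal T$.

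**Step 3.** *If a bounded complex $Y$ of finite-dimensional graded $\mathfrak g[t]$-modules is null, then $H_*(\mathfrak a,\mathfrak k;Y\otimes M)=0$.*

Let $\mathfrak a_a\subset\mathfrak a$ be the kernel of evaluation at $a$. The nilpotent lifts show that $X_d=H_d(\mathfrak a_a;Y\otimes M)$ is a locally finite $\mathfrak g$-module. Hence
$$H_*(\mathfrak b;X_d)=H_*(\mathfrak h)\otimes(X_d)_{\mathfrak g},\qquad H_*(\mathfrak g;X_d)=H_*(\mathfrak g)\otimes(X_d)_{\mathfrak g}.$$
If some $(X_d)_{\mathfrak g}$ were non-zero, the one with the smallest $d$ would survive in the spectral sequence for $\mathfrak a_a\subset\tilde{\mathfrak i}$. This contradicts the assumption that $Y$ is null.

So all $(X_d)_{\mathfrak g}$ vanish, and the spectral sequence for $\mathfrak a_a\subset\mathfrak a$ gives $H_*(\mathfrak a;Y\otimes M)=0$. The same lowest-degree argument for $\mathfrak n\subset\mathfrak a$ shows that the relative homology vanishes.

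**Step 4.** Let $Y$ be an irreducible $\mathfrak g$-module. By (GL), $H_*(\mathfrak g[t],\mathfrak g;Y)$ is either zero or one-dimensional, say in degree $d$.

In the first case Steps 2 and 3 give (B.1) directly. In the second case there is a non-zero morphism $Y\to\mathbb C\langle j\rangle[d]$ in the derived category of finite-dimensional graded $\mathfrak g[t]$-modules. It induces an isomorphism on $H_*(\mathfrak g[t],\mathfrak g;-)$. Steps 2 and 3 apply to its cone, and the long exact sequence gives (B.1). ∎

## References

1. R. J. Baxter, *Perimeter Bethe ansatz*, J. Phys. A 20 (1987) 2557.
2. R. Frassek, N. Kanning, Y. Ko and M. Staudacher, *Bethe ansatz for Yangian invariants: towards super Yang–Mills scattering amplitudes*, Nucl. Phys. B 883 (2014) 373.
3. R. Frassek, *Boundary perimeter Bethe ansatz*, arXiv:1703.10842.
4. E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988) 2375.
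5. A. Grigorev and E. Mukhin, *On representations of quantum affine $\mathfrak{sl}_2$*, arXiv:2505.11605.
6. A. R. Linshaw and B. Song, *Standard monomials and invariant theory for arc spaces I, II, III*, arXiv:2108.06864, 2108.08989, 2108.08991.
7. C. Bowman, E. Norton and J. Simental, *Characteristic-free bases and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik algebras*, arXiv:1803.08736.
8. A. Molev and E. Ragoucy, *Representations of reflection algebras*, Rev. Math. Phys. 14 (2002) 317.
9. N. Guay and V. Regelskis, *Twisted Yangians for symmetric pairs of types B, C, D*, Math. Z. 284 (2016) 131.
10. A. Molev, *Yangians and Classical Lie Algebras*, AMS (2007).
11. V. Chari and A. Pressley, *Yangians, integrable quantum systems and Dorey's rule*, Commun. Math. Phys. 181 (1996) 265.
12. Y. Tan and N. Guay, *Local Weyl modules and cyclicity of tensor products for Yangians*, J. Algebra 432 (2015) 228.
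13. H. Garland and J. Lepowsky, *Lie algebra homology and the Macdonald–Kac formulas*, Invent. Math. 34 (1976) 37.
14. V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press (1990).
15. C. Teleman, *Lie algebra cohomology and the fusion rules*, Commun. Math. Phys. 173 (1995) 265.
16. J. Hong and S. Kumar, *Lie algebra cohomology of the positive part of twisted affine Lie algebras*, arXiv:2302.11105.
17. C. Peskine and L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973) 47.
18. G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989) 599.
19. P. Diaconis and R. L. Graham, *Spearman's footrule as a measure of disarray*, J. Roy. Statist. Soc. B 39 (1977) 262.
20. R. Ehrenborg and M. Readdy, *Juggling and applications to q-analogues*, Discrete Math. 157 (1996) 107.
21. M. Demazure, *A very simple proof of Bott's theorem*, Invent. Math. 33 (1976) 271.
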